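\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{{}^{\mathrm t}\!}

\begin{document}

\title[Fast evaluation of Rankin--Selberg $L$-functions]{Fast evaluation of Rankin--Selberg $L$-functions on $GL(n)\times GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be cuspidal automorphic representations of $GL(n)$ over $\mathbb Q$, where $n\geq 3$. We give a deterministic algorithm which computes $L(\frac12+it,\pi\times\pi')$, to within any fixed negative power of $t$, in
$$
O\left(t^{\frac{n^2}{2}-\frac{n+2}{6}+\varepsilon}\right)
$$
bit operations. The approximate functional equation has about $t^{n^2/2}$ terms. For $n=3$ the exponent drops from $\frac92$ to $\frac{11}{3}$.
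\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\pi$ and $\pi'$ be fixed unitary cuspidal automorphic representations of $GL(n)$ over $\mathbb Q$. The Rankin--Selberg $L$-function $L(s,\pi\times\pi')$ has degree $n^2$, and at $s=\frac12+it$ its analytic conductor is of size $t^{n^2}$. So the approximate functional equation computes this value in
$$
O\left(t^{\frac{n^2}{2}+\varepsilon}\right)
$$
operations, once that many Dirichlet coefficients are known (see \cite{R}, \cite{Bo}). Lowering the exponent is the computational analogue of the subconvexity problem. We do this for every $n\geq3$, with a saving which grows linearly with $n$.

\begin{theorem}
\label{mthm}
Let $n\geq 3$, and let $\pi$, $\pi'$ be as above, of any level and any archimedean type. Let $A,\varepsilon>0$. There is a deterministic algorithm which, for every sufficiently large $t$, computes $L(\frac12+it,\pi\times\pi')$ with an error of at most $t^{-A}$ in $O(t^{\theta_n+\varepsilon})$ bit operations, where
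$$
\theta_n=\frac{n^2}{2}-\frac{n+2}{6}.
$$
It uses $O(t^{n(n-1)/2+\varepsilon})$ bits of storage. The implied constants depend on $\pi$, $\pi'$, $A$ and $\varepsilon$.
\end{theorem}

We count operations on a machine with random access memory. The representations have to be supplied in some form. The algorithm reads $t$ and finitely many constants, such as the archimedean parameters, to $O(\log t)$ bits. It also asks for $O(t^{\varepsilon})$ values, to the same precision, of finitely many fixed automorphic forms in $\pi$ and $\pi'$ (see Section \ref{prelim}). For Maass forms of full level these are just values of the two forms, which one gets from a short initial part of their Fourier expansions. No other Dirichlet coefficients are needed.

For the Riemann zeta function the exponent $\frac12$ was reduced to $\frac38$ by Sch\"onhage, to $\frac13$ by Heath-Brown and to $\frac4{13}$ by Hiary (see \cite{H}). The result closest to ours is that of Vishe \cite{V}, who computes the $L$-function of a cusp form on $GL(2)$ in $O(t^{7/8+\varepsilon})$ operations. He cuts a period integral into short pieces, and uses automorphy to handle many pieces together. The methods of Odlyzko and Sch\"onhage \cite{OS} and of Booker \cite{Bo} reduce the average cost of many values, but not the cost of one. To our knowledge Theorem \ref{mthm} is the first power saving for a single value of a general $GL(n)\times GL(n)$ $L$-function with $n\geq 3$.

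The saving is large enough to survive division by $\zeta(s)$. The adjoint $L$-function $L(s,\pi,\mathrm{Ad})=L(s,\pi\times\tilde\pi)/\zeta(s)$ has degree $n^2-1$, and $\theta_n=\frac{n^2-1}{2}-\frac{n-1}{6}$.

\begin{corollary}
Let $n\geq3$. If $|\zeta(\frac12+it)|\geq t^{-A}$, then $L(\frac12+it,\pi,\mathrm{Ad})$ can be computed to within $t^{-A}$ in $O(t^{\theta_n+\varepsilon})$ bit operations.
\end{corollary}

Our starting point is the Rankin--Selberg integral. Following Miller and Schmid \cite{MS}, we view it as a pairing of three automorphic distributions. Two of them live on the flag variety and the third on the sphere, whose dimensions are
$$
d=\frac{n(n-1)}{2}\quad\text{and}\quad r=n-1.
$$
Note that $\theta_n=d+\frac r3$. A formula of Li, Liu, Su and Sun \cite{LLSS} relates the pairing to the $L$-value. We are then left with a few integrals of the shape
\begin{align}
\label{tri}
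\mathcal J=\iiint U_1(x)U_2(y)U_3(z)\,\mathcal A(x,y,z)\,e\bigl(\lambda\Psi(x,y,z)\bigr)\,dx\,dy\,dz,
\end{align}
where $x,y\in\R^d$, $z\in\R^r$, $\lambda\asymp t$ and $e(x)=e^{2\pi ix}$. Write
$$
H_1=\Psi_{xy},\qquad H_2=\Psi_{xz},\qquad H_3=\Psi_{yz}
$$
for the mixed blocks of the Hessian of the phase. For our phase it turns out that
\begin{align}
\label{cond}
\det H_1\neq0,\qquad \operatorname{rank}H_3=r,\qquad \tp H_3H_1^{-1}H_2\ \text{ is symmetric}.
\end{align}
The last step is the following result, in which $d\geq r\geq1$ may be arbitrary.

\begin{theorem}
\label{thm2}
Let $\Psi$ be a fixed smooth real function satisfying \eqref{cond} on a product $\Omega$ of three open balls. Let $T\geq2$ and $|\lambda|\leq T$. Suppose that $\mathcal A$ is supported in a fixed compact subset of $\Omega$, and that
$$
\partial^\alpha\mathcal A\ll_\alpha1,\qquad \partial^\alpha U_i\ll_\alpha T^{|\alpha|}.
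$$
Then $\mathcal J$ can be computed to within $T^{-A}$ using $O(T^{d+\frac r3+\varepsilon})$ bit operations and evaluations of $U_i$, $\mathcal A$ and $\partial^\alpha\Psi$, $|\alpha|\leq2$. The storage required is $O(T^{d+\varepsilon})$.
\end{theorem}

We use $n\geq3$ only in Section \ref{tab2}, where it allows a crude treatment of the Eisenstein series. The method gives no new estimate for the size of the $L$-function.

\section{Sketch of the proof}

In this section we ignore the cusps and all small powers of $t$, and we write $T$ for $t$. The kernel in \eqref{tri} oscillates at scale $1/T$, so we need the three distributions only at this resolution. For a cusp form this is a table of $T^d$ numbers. A suitable diagonal matrix magnifies the flag variety near any given point, and by automorphy the magnified piece is already described by a coarser table. So each table is built from the previous one, at a total cost of $T^d$. This use of automorphy is in the spirit of \cite{V}. For the Eisenstein series there are $T^r$ entries, each of which is an integral over the centre costing $T$.

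Now put $Q=T^{1/3}$ and cut the domain of \eqref{tri} into $Q^{2d+r}$ cubes of side $1/Q$. On each cube the phase is quadratic. (This scale is familiar from the fast methods for $\zeta(s)$, and from the Weyl bound of Blomer, Jana and Nelson \cite{BJN}.) The linear terms pick out $Q^d$ local Fourier coefficients of each of $U_1$ and $U_2$, and $Q^r$ of $U_3$. After rescaling we arrive at
$$
\iiint u_1(x)u_2(y)u_3(z)\,e\left(Q\left(\tp xH_1y+\tp xH_2z+\tp yH_3z\right)\right)dx\,dy\,dz,
$$
where the $u_i$ oscillate at scale $1/Q$. The integral over $y$ is a Fourier transform, and yields a function of $x+Dz$ for a certain matrix $D$. Doing the other two integrals directly would cost $Q^{d+r}$ for each cube, and this gives no saving once $n\geq4$.

Here the symmetry in \eqref{cond} enters. It provides a quadratic form $h$ with
$$
\tp xH_2z=h(x+Dz)-h(x)-h(Dz).
$$
As in Bluestein's method for the Fourier transform \cite{Bl}, this turns the integral into a convolution, which costs only $Q^d$. The total is $Q^{3d+r}=T^{d+r/3}$. The symmetry holds because the centralizer of a regular nilpotent matrix is abelian. Such centralizers are a basic tool in the orbit method of Nelson and Venkatesh \cite{NV}, and our argument is related to the argument shift method of Mishchenko and Fomenko \cite{MF}.

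\section{Preliminaries}
\label{prelim}

Fix $A'$ large in terms of $A$, $\pi$ and $\pi'$. Then fix $\kappa>0$, small in terms of $A'$ and $\varepsilon$, with $1/\kappa\in\Z$. Define $T$ by $t=T^{1-\kappa}$. In the expressions $T^{O(1)}$ and $T^{O(\kappa)}$ the constants depend only on $\pi$ and $\pi'$. Other implied constants may depend on all the fixed parameters. An error is \emph{negligible} if it is $O(T^{-A'+O(1)})$. Apart from the recursion in Section \ref{tab1}, the algorithm has a bounded number of stages, each of which magnifies errors by $T^{O(1)}$. We will see that the recursion as a whole does the same. So we may discard negligible errors and compute with $O(\log T)$ bits.

We say that a function $F$ of $k$ real variables has \emph{frequency} $(M_1,\dots,M_k)$ if
$$
\partial^\alpha F\ll_\alpha T^{O(1)}M_1^{\alpha_1}\cdots M_k^{\alpha_k},
$$
with the exponent of $T$ independent of $\alpha$. If every $M_i$ equals $M$, we say that $F$ has frequency $M$. We call $F$ \emph{available} if any one of its values can be found, with negligible error, in $T^{O(\kappa)}$ operations. The next lemma is standard (compare \cite{OS}). In it $M_i$, $\ell_i$ and their reciprocals are at most $T^{O(1)}$.

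\begin{lemma}
\label{num}
Let $F$ have frequency $(M_i)$ on a box with sides $\ell_i\gg1/M_i$, and put $\mathcal N=T^{O(\kappa)}\prod\ell_iM_i$.
\begin{enumerate}
\item[(i)] Up to a negligible error, each value of $F$ on the box is an explicit linear combination, with bounded coefficients, of $O(1)$ of its values on a grid of $\mathcal N$ points. So $F$ is available once these are stored.
\item[(ii)] If $F$ is supported in the box, then $\int F$ is given with negligible error by a Riemann sum of $\mathcal N$ terms.
\item[(iii)] If in addition the box is centred at $0$, then the Fourier transform $\hat F$ becomes available after $\mathcal N$ operations and evaluations of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the mesh $\asymp(M_iT^\kappa)^{-1}$ in the $i$-th variable. Lagrange interpolation of fixed degree $m$ at the nearest nodes has error $O(T^{O(1)-m\kappa})$, which gives (i). For compactly supported $F$ we have
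$$
\hat F(\xi)\ll_m T^{O(1)}\bigl(1+\max_i|\xi_i|/M_i\bigr)^{-m},
$$
and (ii) follows from the Poisson summation formula. In (iii) we may therefore assume that $|\xi_i|\leq M_iT^\kappa$. Since $\hat F$ has frequency $(\ell_i)$, by (i) we need it only on a grid of $\mathcal N$ points. Apply (ii) to $F(x)e(-x\cdot\xi)$, taking all meshes to be powers of two. The resulting sums form a discrete Fourier transform of size $\mathcal N$, and we use the fast Fourier transform.
\end{proof}

Let $G=GL_n(\R)$, $K=O(n)$, $\Gamma=GL_n(\Z)$ and $G^1=\{g:|\det g|=1\}$. Let $N$ be the group of upper triangular unipotent matrices and $\bar B$ the group of lower triangular matrices. We identify the Lie algebra of $N$ with $\R^d$, and we write $\|g\|$ for the larger of the norms of $g$ and $g^{-1}$. For characters $\nu=(\nu_1,\dots,\nu_n)$ of $\R^\times$, not necessarily unitary, the principal series $I_\nu$ consists of the smooth functions on $G$ with
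$$
f(bg)=\nu^*(b)f(g),\qquad \nu^*(b)=\prod_i\nu_i(b_{ii})|b_{ii}|^{i-\frac{n+1}{2}}\qquad(b\in\bar B).
$$
We write $g.f$ for the right translate, and $\|f\|_k$ for the $L^2$ Sobolev norm of order $k$ of $f|_K$. For $\varphi\in C_c^\infty(\R^d)$ let $f_\varphi\in I_\nu$ be the function supported in $\bar BN$ with $f_\varphi(e^x)=\varphi(x)$.

By Casselman's theorem $\pi_\infty$ and $\pi'_\infty$ are quotients of some $I_\nu$ and $I_{\nu'}$. A principal series has only one Whittaker functional up to scalars (see \cite[Theorem 15.4.1]{W}). So the Whittaker models of $\pi_\infty$ and $\pi'_\infty$ consist of the Jacquet integrals $W_f$ and $W'_{f'}$, which we form with the characters $e(x)$ and $e(-x)$ respectively. For $\Phi\in C_c^\infty(\R^n\setminus\{0\})$ and $e_n=(0,\dots,0,1)$ let
$$
Z(s,f,f',\Phi)=\int_{N\backslash G}W_f(g)W'_{f'}(g)\Phi(e_ng)|\det g|^s\,dg,
$$
continued meromorphically. The product of the two central characters is $\rho^{i\mu}$ on scalars $\rho>0$, for some real $\mu$. Put $w=ns+i\mu$ and
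\begin{align}
\label{section}
f''(x)=\int_0^\infty\Phi(\rho x)\rho^w\,\frac{d\rho}{\rho}.
\end{align}
We give $G=\R_{>0}\times G^1$ the product measure, and we always take $\int\Phi=0$.

We now recall the global theory (see \cite{JS}, \cite{JPSS}). The integral over $GL_n(\mathbb Q)\backslash GL_n(\mathbb A)$ of two cusp forms against $|\det g|^s\sum_{v\neq0}\Phi_{\mathbb A}(vg)$ unfolds to the product of the local zeta integrals. At an unramified prime the standard data give the local $L$-factor, and at a ramified prime the $L$-factor is a finite sum of local integrals. Integrating first over $GL_n(\hat\Z)$, we get
\begin{align}
\label{global}
L(s,\pi\times\pi')Z(s,f,f',\Phi)=\int_{\Gamma\backslash G^1}\sum_{(\tau,\tau',c)}\tau(g.f)\,\tau'(g.f')\,E_c(g,f'')\,dg,
\end{align}
where
\begin{align}
\label{eis}
E_c(g,f'')=\int_0^\infty\sum_{v}c(v)\Phi(\rho vg)\rho^w\,\frac{d\rho}{\rho}.
\end{align}
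The sum in \eqref{global} is over a fixed finite set, and it is $\Gamma$-invariant. For some fixed $q\geq1$, each $c$ is a function on $q^{-1}\Z^n/q\Z^n$. Each $\tau$ is a continuous functional on $I_\nu$ such that $g\mapsto\tau(g.f)$ is a cusp form for the principal congruence subgroup $\Gamma(q)$, and likewise for $\tau'$. At full level there is a single term, with $q=1$ and $c=1$.

Since $\int\Phi=0$, Poisson summation shows that \eqref{eis} converges for all $s$. For $w\neq n$ it depends only on $f''$. Indeed, if $f''=0$ then $\Phi=(x\cdot\nabla+w)\Phi_1$ with $\Phi_1\in C_c^\infty(\R^n\setminus\{0\})$ and $\int\Phi_1=0$, so the integrand is an exact derivative.

We can now specify the input. Fix $K$-finite vectors $f_1,\dots,f_l$ which generate $I_\nu$ and whose restrictions to $K$ are polynomials with rational coefficients. Fix $f'_1,\dots,f'_{l'}$ similarly. The algorithm is given $\nu$, $\nu'$ and the functions $c$, and it may ask for values of the automorphic forms $\tau(g.f_i)$ and $\tau'(g.f_i')$. For a Maass form the spherical vector alone is enough.

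Every $g\in G^1$ can be written as
\begin{align}
\label{red}
g=\gamma ah,\qquad\gamma\in\Gamma,\quad a=\operatorname{diag}(a_1,\dots,a_n),\quad a_i/a_{i+1}\geq\tfrac12,
\end{align}
with $a_i>0$, $\det a=1$ and $h$ in a fixed compact set. If $\|g\|\leq T^{O(1)}$, lattice reduction \cite{LLL} finds such an expression in $(\log T)^{O(1)}$ operations. There is a $k_0$ such that for all $j\geq0$
\begin{align}
\label{cusp}
\tau(g.f)\ll_j\bigl(\max_i a_i/a_{i+1}\bigr)^{-j}\|f\|_{k_0+j}.
\end{align}
For $j=0$ this is the usual Sobolev bound for cusp forms. For $j>0$, let $u$ run over the unipotent radical of the $i$-th maximal parabolic subgroup. Then $u\mapsto\tau(\gamma uah.f)$ is periodic with mean zero, so it is bounded by its derivatives of order $j$. Each derivative produces a factor $O(a_{i+1}/a_i)$.

Finally we need the local integral. The group $G$ acts simply transitively on an open subset of $\bar B\backslash G\times\bar B\backslash G\times\R^n$. This subset consists of the pairs of opposite flags, together with a vector whose coordinates in the associated frame are all nonzero. In \cite{LLSS} a base point $(p_1,p_2,e_n)$ is chosen, with explicit $p_1,p_2\in\Gamma$. The main theorem of that paper states that
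\begin{align}
\label{local}
\Lambda:=\int_Gf(p_1g)f'(p_2g)\Phi(e_ng)|\det g|^s\,dg=\mathcal G(s)Z(s,f,f',\Phi),
\end{align}
where, in terms of Tate's gamma factors for the character $e(x)$,
$$
\mathcal G(s)=\prod_{\substack{j<i\\ i+j\leq n}}(\nu_i\nu'_j)(-1)\prod_{i+j\leq n}\gamma(s,\nu_i\nu'_j).
$$
It is proved there when the real exponent of $|\cdot|^s\nu_i\nu_j'$ is less than $1$ for $i+j\leq n$ and is positive for $i+j>n$. This is a nonempty open set of $(s,\nu,\nu')$. In our application the integrand of $\Lambda$ has compact support. Keeping $f|_K$ and $f'|_K$ fixed, the left side is then entire in $(s,\nu,\nu')$, and the right side is meromorphic (see \cite{J}). So \eqref{local} holds for our parameters too. From now on $s=\frac12+it$. By Stirling's formula $\mathcal G(s)\ll T^{O(1)}$, and this factor is available.

\section{The trilinear form $\mathcal J$}
\label{form}

Near the base point we use the coordinates $x\in\R^d$, $y\in\R^d$ and $z\in\R^r$ for the flags $\bar Be^xp_1$, $\bar Be^yp_2$ and the ray through $(z,1)$. The group $G^1$ acts simply transitively on the generic triples of this kind. So there is a local diffeomorphism $(x,y,z)\mapsto k\in G^1$, sending $0$ to $1$, with
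\begin{align}
\label{coord}
p_1k=b_1e^xp_1,\qquad p_2k=b_2e^yp_2,\qquad e_nk=k_{nn}\,(z,1),
\end{align}
where $b_1,b_2\in\bar B$. It is computed by linear algebra. We set
\begin{align}
\label{phase}
\Psi(x,y,z)=\log k_{nn},\qquad \jmath(k)=\nu^*(b_1)\nu'^*(b_2).
\end{align}

For $\varphi\in C_c^\infty(\R^r)$ let $f''_\varphi$ be the function supported in $x_n>0$ and homogeneous of degree $-w$ with $f''_\varphi(z,1)=\varphi(z)$. Choose $\eta\in C_c^\infty(\R)$ with integral $1$ and with vanishing moments of orders $1,\dots,\lceil A'/\kappa\rceil$. Put
\begin{align}
\label{Phi}
\Phi(x',x_n)=\beta(x_n)\varphi\left(\frac{x'}{x_n}\right),\qquad
\beta(\rho)=\frac{1}{n-w}\left(\rho\frac{d}{d\rho}+n\right)\bigl(\rho^{-w}\,T\eta(T\log\rho)\bigr),
\end{align}
with $\beta(\rho)=0$ for $\rho\leq0$. The Mellin transform of $\beta$ is $1$ at $w$ and $0$ at $n$. Hence $\int\Phi=0$, and \eqref{section} gives $f''=f''_\varphi$. Using Poisson summation for $\rho\leq1$ in \eqref{eis}, we find that for $\varphi$ supported in a fixed ball
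\begin{align}
\label{eisbd}
E_c(g,f''_\varphi)\ll(T\|g\|)^{O(1)}\|\varphi\|_{C^{n+1}}.
\end{align}

Now choose $f$, $f'$ and $f''$ so that each is given, in the above coordinates, by a nonnegative bump function of height $1$ and radius $T^{-2}$ at the origin. Put
$$
\mathbf f(k)=f(p_1k)f'(p_2k)f''(e_nk).
$$
This is $\jmath(k)k_{nn}^{-w}$ times the product of the three bumps. It is supported within $O(T^{-2})$ of the identity, where $\jmath(k)k_{nn}^{-w}=1+O(T^{-1})$. So
$$
\Lambda=\int_{G^1}\mathbf f(k)\,dk\quad\text{satisfies}\quad|\Lambda|\gg T^{-2(n^2-1)},
$$
and Lemma \ref{num} computes $\Lambda$ in $T^{O(\kappa)}$ operations. By \eqref{local}, it remains to compute the right side of \eqref{global} with negligible error.

\begin{lemma}
\label{part}
Let $\mathcal U$ be a fixed neighbourhood of the identity in $G^1$. Up to a negligible error, the right side of \eqref{global} is a sum of $O((\log T)^{n-1})$ integrals
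$$
\mathcal I=\int_{G^1}\chi(h)\,\tau(gh.f)\,\tau'(gh.f')\,E_c(gh,f'')\,dh.
$$
Here $\|g\|\leq T^{O(1)}$, and $\chi$ is available, is supported in $\mathcal U$ and has bounded derivatives of all orders.
\end{lemma}

\begin{proof}
Write $u(g)\in N$ and $a(g)$ for the Iwasawa coordinates, so that $g\in u(g)a(g)K$. Let $\vartheta(g)\geq0$ be a product of smooth cutoffs in the ratios $a_i/a_{i+1}$, equal to $1$ if all of these are at least $\frac12$ and to $0$ if one is at most $\frac14$. Then
$$
\Sigma(g)=\sum_{\gamma\in N(\Z)\backslash\Gamma}\vartheta(\gamma g)\geq1.
$$
On a Siegel set only a fixed finite set of $\gamma$ contributes, by Siegel's finiteness theorem. So $\Sigma$ is available, and its left invariant derivatives are bounded. We unfold \eqref{global} to $N(\Z)\backslash G^1$ with the weight $\vartheta/\Sigma$.

Next insert a smooth partition of unity localizing $a_i/a_{i+1}\asymp2^{m_i}$, with integers $m_i\geq0$. Since $\|f\|_j\ll T^{2j}$, the bounds \eqref{cusp} and \eqref{eisbd} show that the terms with some $2^{m_i}>T^3$ are negligible in total. For each remaining $m$, let $a_m\in G^1$ be the positive diagonal matrix with ratios $2^{m_i}$, and put $L_{ij}=2^{m_i+\dots+m_{j-1}}$. Fix $\omega\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\omega(x+j)=1$. The left $N(\Z)$-translates of
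$$
\prod_{i<j}L_{ij}^{-1}\,\omega\left(u_{ij}/L_{ij}\right)
$$
add up to $1$, as one sees by summing over the entries of each row from right to left. With this weight we unfold to $G^1$. As a function of $a_m^{-1}g$, the total weight has bounded derivatives and is supported in a fixed compact set. A fixed finite partition of unity on this set completes the proof.
\end{proof}

Take $\mathcal U$ small. By \eqref{coord}, for $h\in\mathcal U$ the product of $h.f$, $h.f'$ and $h.f''$ is given in our coordinates by $\jmath(k)^{-1}k_{nn}^w\,\mathbf f(kh)$. Hence $\mathcal I$ is the value of the tensor product of the three distributions
\begin{align}
\label{dist}
\varphi\mapsto\tau(gp_1^{-1}.f_\varphi),\qquad\varphi\mapsto\tau'(gp_2^{-1}.f'_\varphi),\qquad\varphi\mapsto E_c(g,f''_\varphi)
\end{align}
on the test function $\mathcal A\,e(\lambda\Psi)$. Here $f'_\varphi\in I_{\nu'}$ is defined like $f_\varphi$, while $\lambda=nt/2\pi$ and
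$$
\mathcal A(x,y,z)=\jmath(k)^{-1}k_{nn}^{\frac n2+i\mu}\int_{G^1}\chi(k^{-1}h)\,\mathbf f(h)\,dh.
$$
The amplitude $\mathcal A$ is supported near $0$ and has bounded derivatives. It is available by Lemma \ref{num}(ii).

It remains to replace the distributions by functions. In any dimension put $\eta_M(x)=\prod_iM\eta(Mx_i)$, and define
$$
\phi_M(g)=\tau(g.f_{\eta_M}),\qquad\phi'_M(g)=\tau'(g.f'_{\eta_M}).
$$
Let $T^\kappa\leq M\leq T$, and let $\varphi$ have bounded support and frequency $MT^{-\kappa}$. Expanding in $x'$ by Taylor's formula, we see that the difference
\begin{align}
\label{conv}
\int\eta_M(x')\,\varphi\bigl(\log(e^{-x'}e^x)\bigr)\,dx'-\varphi(x)
\end{align}
is negligible, together with its derivatives of any fixed order. The integral here is the value at $e^x$ of the vector $\int\varphi(x')\,e^{-x'}.f_{\eta_M}\,dx'$. So by \eqref{cusp}, up to a negligible error which is uniform in $g$,
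\begin{align}
\label{smooth}
\tau(g.f_\varphi)=\int\varphi(x)\,\phi_M(ge^{-x})\,dx.
\end{align}

The test function $\mathcal A\,e(\lambda\Psi)$ has frequency $t=T^{1-\kappa}$. The distributions \eqref{dist} have bounded order and norm $T^{O(1)}$. We apply \eqref{conv} with $M=T$ in $x$ and in $y$, and its abelian analogue in $z$. This proves the following.

\begin{lemma}
\label{reduce}
Up to a negligible error, $\mathcal I$ equals the integral $\mathcal J$ in \eqref{tri} with
$$
U_1(x)=\phi_T(gp_1^{-1}e^{-x}),\quad U_2(y)=\phi'_T(gp_2^{-1}e^{-y}),\quad U_3(z)=E_c\bigl(g,f''_{\eta_T(\cdot-z)}\bigr).
$$
\end{lemma}

By \eqref{cusp} and \eqref{eisbd}, these three functions have frequency $T$ on bounded sets.

\section{Tabulation - I}
\label{tab1}

In this section we make $\phi_T$ available on $\{g\in G^1:\|g\|\leq T^{O(1)}\}$. The same argument applies to $\phi_T'$. We begin with the size of the table.

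\begin{lemma}
\label{table}
Let $T^\kappa\leq M\leq T$. There are $M^dT^{O(\kappa)}$ explicit points of $G^1$, of norm $T^{O(1)}$, such that $\phi_M$ is available once its values at these points are stored. An error in the stored values is magnified by a factor $O(1)$.
\end{lemma}

\begin{proof}
Write $g$ as in \eqref{red}. Since $\|f_{\eta_M}\|_j\ll M^{d+j}$, the value $\phi_M(g)$ is negligible by \eqref{cusp} unless all $a_i/a_{i+1}\leq T^2$. In that case, modulo $\Gamma(q)$, we have $g=g_0e^xb$. Here $g_0$ belongs to an explicit set of $O((\log T)^{n-1})$ points, $x$ is near $0$, and $b\in\bar B\cap G^1$ is near $1$.

The group $\bar B$ fixes the origin of $\bar B\backslash G$. So $b.f_{\eta_M}=f_\varphi$, where
$$
\varphi(x')=m(x',b)\,\eta_M(\sigma(x',b)).
$$
The functions $m$ and $\sigma$ are smooth and independent of $M$, and $\sigma(\cdot,b)$ is a local diffeomorphism fixing $0$. Therefore $M^{-d}\varphi(x'/M)$ has bounded support and bounded derivatives in $(x',b)$. By \eqref{cusp} with $j=0$, it follows that $\phi_M(g_0e^xb)$ has frequency $M$ in $x$ and frequency $1$ in $b$. Now apply Lemma \ref{num}(i).
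\end{proof}

Put $M_j=T^{j\kappa}$ for $2n\leq j\leq1/\kappa$.

\begin{lemma}
\label{step}
Up to a negligible error, $\phi_{M_{j+1}}(g)$ is an explicit linear combination of $T^{O(\kappa)}$ values of $\phi_{M_j}$, with coefficients of size at most $T^{O(\kappa)}$.
\end{lemma}

\begin{proof}
Let $a\in G^1$ be the positive diagonal matrix with all $a_i/a_{i+1}=T^{2\kappa}$. Then
$$
a.f_{\eta_{M_{j+1}}}=f_\varphi,\qquad\text{where}\quad\varphi(x)=\nu^*(a)\,\eta_{M_{j+1}}(a^{-1}xa).
$$
The conjugation divides each entry of $x$ by a factor between $T^{2\kappa}$ and $T^{2(n-1)\kappa}$. So $\varphi$ has frequency $M_jT^{-\kappa}$, it is bounded by $T^{O(\kappa)}M_j^d$, and it is supported in $|x|\ll T^{2n\kappa}/M_j\leq1$. By \eqref{smooth}, up to a negligible error,
$$
\phi_{M_{j+1}}(g)=\tau(ga^{-1}.f_\varphi)=\int\varphi(x)\,\phi_{M_j}(ga^{-1}e^{-x})\,dx.
$$
The integrand has frequency $M_j$, and the lemma follows from Lemma \ref{num}(ii).
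\end{proof}

The first table has to come from the input.

\begin{lemma}
\label{base}
Let $M=M_{2n}$. If $\kappa$ is small enough, then the table of Lemma \ref{table} for $\phi_M$ can be computed with $O(t^\varepsilon)$ operations and values of the forms $\tau(g.f_i)$.
\end{lemma}

\begin{proof}
Write $f^\circ=f_{\eta_M}$ and $Y=T^{\varepsilon/C}$, with $C$ large in terms of $\pi$. Let $\mathcal S(G)$ be the space of functions on $G$ which, with all their invariant derivatives, decay faster than any power of $\|g\|$. By the Casselman--Wallach theorem (see \cite[Chapter 11]{W}), the map
$$
\mathcal S(G)^l\to I_\nu,\qquad(h_i)\mapsto\sum_i\int_Gh_i(g)\,g.f_i\,dg
$$
is surjective. It is therefore open. So for every $j$ there is a $k$ such that $f^\circ$ has a preimage with
$$
\sum_i\int_G|h_i(g)|\,\|g\|^j\,dg\ll\|f^\circ\|_k\ll M^{d+k}.
$$
Choose $j$ with $Y^j\geq T^{A'}$, and then take $\kappa$ so small that $M^{d+k}\leq Y$. Since $\|g.f_i\|_{k_0}\ll\|g\|^{O(1)}$, the range $\|g\|>Y$ is negligible in the norm $\|\cdot\|_{k_0}$. For $\|g\|\leq2Y$ the vector valued function $g\mapsto g.f_i$ has frequency $Y^{O(1)}$. We interpolate it, as in Lemma \ref{num}(i), on a grid of $Y^{O(1)}$ points $g_m$. Thus there exist coefficients $c_{im}$ with
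\begin{align}
\label{ls}
\Bigl\|f^\circ-\sum_{i,m}c_{im}\,g_m.f_i\Bigr\|_{k_0}^2+T^{-2A'}\sum_{i,m}|c_{im}|^2\ll T^{-2A'+O(1)}.
\end{align}

We find such coefficients by minimizing the left side. This is a positive definite linear system in $Y^{O(1)}$ unknowns, with eigenvalues between $T^{-2A'}$ and $T^{O(1)}$. Its entries are integrals over $K$ of explicit functions of frequency $Y^{O(1)}$, and Riemann sums in charts give them to within any fixed power of $T$. So the system is solved in $Y^{O(1)}$ operations. By \eqref{ls} and \eqref{cusp}, the solution satisfies $c_{im}\ll T^{O(1)}$, and
$$
\phi_M(g)=\sum_{i,m}c_{im}\,\tau(gg_m.f_i)
$$
up to a negligible error. The table has only $T^{O(\kappa)}$ entries.
\end{proof}

We now build the tables for $M_{2n},M_{2n+1},\dots,M_{1/\kappa}=T$ in turn. Each of the fewer than $1/\kappa$ steps magnifies errors by $T^{O(\kappa)}$, so together they magnify them by $T^{O(1)}$.

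\begin{corollary}
\label{U12}
The functions $U_1$ and $U_2$ become available after $O(T^{d+O(\kappa)}+t^\varepsilon)$ operations.
\end{corollary}

\section{Tabulation - II}
\label{tab2}

For the Eisenstein series we use the definition directly.

\begin{lemma}
\label{U3}
The function $U_3$ becomes available on the unit ball after $T^{n+O(\kappa)}$ operations.
\end{lemma}

\begin{proof}
By Lemma \ref{num}(i) we need $T^{r+O(\kappa)}$ values, so it is enough to compute one value in $T^{1+O(\kappa)}$ operations. Take $\varphi=\eta_T(\cdot-z)$ in \eqref{Phi}. Then $\Phi$ has frequency $T$ and is supported within $O(1/T)$ of $(z,1)$. Put
$$
\Theta(\rho)=\sum_vc(v)\Phi(\rho vg).
$$
As $\|g\|\leq T^{O(1)}$, there is a $C=O(1)$ such that $\Theta(\rho)=0$ for $\rho>T^C$. Since $\int\Phi=0$, Poisson summation shows that, for $C$ large enough, the range $\rho<T^{-C}$ contributes negligibly to \eqref{eis}. We remove this range by a smooth cutoff. What is left of $\Theta(\rho)\rho^w$ has frequency $T$ in $\log\rho$. So we need $T^{1+O(\kappa)}$ values of $\Theta$.

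To find one of them, split the sum into classes modulo $q\Z^n$, and let $b_1,\dots,b_n$ be a reduced basis of the lattice $\rho q\Z^ng$. We have to sum a function of $(m_1,\dots,m_n)\in\Z^n$ which is supported in an explicit box with sides $O(\ell_i)$ and has frequency $(1/\ell_i)$, where $\ell_i=1/(T|b_i|)$. If $\ell_i>T^\kappa$, put $q_i=\lfloor\ell_iT^{-\kappa}\rfloor$. By Poisson summation, the sum over $m_i\in\Z$ and $q_i$ times the sum over $m_i\in q_i\Z$ both equal the integral over $m_i$, up to a negligible error. We replace the first by the second for every such $i$. Then only $O(T^{n\kappa})$ terms remain.
\end{proof}

\section{The phase $\Psi(x,y,z)$}
\label{sec-phase}

\begin{lemma}
\label{hess}
The function $\Psi$ defined in \eqref{phase} satisfies \eqref{cond} in a neighbourhood of $0$.
\end{lemma}

\begin{proof}
We use $(x,y,z)$ as coordinates on $G^1$ near the identity. Right translation by $h$ acts on each of $x$, $y$ and $z$ separately, and by \eqref{coord}
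$$
\Psi(kh)=\Psi(k)+\log\bigl((z,1)h\bigr)_n.
$$
The last term depends only on $z$. It follows that it is enough to check \eqref{cond} at the identity. It also follows that the one-forms
$$
\alpha=\sum_i\Psi_{x_i}\,dx_i,\qquad\beta=\sum_i\Psi_{y_i}\,dy_i
$$
are right invariant. So on $\mathfrak{sl}_n$ we have, up to sign, $d\alpha(X,Y)=\alpha([X,Y])$ and $d\beta(X,Y)=\beta([X,Y])$.

At the identity, $\alpha$ vanishes on the stabilizer of the first flag. If $X$ stabilizes the second flag and the ray, then $\alpha(X)=d\Psi(X)$ is the eigenvalue of $X$ on the ray. These two properties determine $\alpha$, and $\beta$ is described in the same way. After a change of basis, the two stabilizers consist of the lower and the upper triangular matrices, and the ray is spanned by $\mathbf 1=(1,\dots,1)$. If $\mathbf 1X=c\mathbf 1$ then $nc=\sum_{i,j}X_{ij}$. Since $X$ has trace zero, we get
$$
\alpha(X)=\frac1n\sum_{i<j}X_{ij}=\frac1n\operatorname{tr}(\xi X),\qquad
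\beta(X)=\frac1n\sum_{i>j}X_{ij}=\frac1n\operatorname{tr}(\tp\xi X).
$$
Here $\xi$ has ones below the diagonal and zeros elsewhere. It is regular nilpotent. So the kernel of $d\alpha$, which is the centralizer of $\xi$ in $\mathfrak{sl}_n$, is the abelian algebra
$$
\mathfrak c=\operatorname{span}(\xi,\xi^2,\dots,\xi^{n-1}).
$$
The kernel of $d\beta$ is its transpose.

In coordinates we have
$$
d\alpha=\sum_i(H_1\,dy+H_2\,dz)_i\wedge dx_i,\qquad d\beta=\sum_i(\tp H_1\,dx+H_3\,dz)_i\wedge dy_i.
$$
Suppose that $H_1\dot y=0$. Then the tangent vector $(0,\dot y,0)$ lies in $\mathfrak c$ and stabilizes the ray. The vectors $\mathbf 1,\mathbf 1\xi,\dots,\mathbf 1\xi^{n-1}$ are linearly independent, because the last nonzero entry of $\mathbf 1\xi^j$ is in position $n-j$. Hence $\dot y=0$, and $H_1$ is invertible.

Suppose that $H_3\dot z=0$. Then $(0,0,\dot z)$ lies in the kernel of $d\beta$, so it is nilpotent. It stabilizes both flags, so it is also diagonal. Hence $\dot z=0$, and $H_3$ has rank $r$.

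Finally, for every $\dot z$ the vector $X(\dot z)=(0,-H_1^{-1}H_2\dot z,\dot z)$ lies in the kernel $\mathfrak c$ of $d\alpha$. As $\mathfrak c$ is abelian,
$$
0=d\beta\bigl(X(\dot z_1),X(\dot z_2)\bigr)=\tp\dot z_2\,\tp H_3H_1^{-1}H_2\,\dot z_1-\tp\dot z_1\,\tp H_3H_1^{-1}H_2\,\dot z_2.
$$
This is the required symmetry.
\end{proof}

\section{Separation of variables and convolution}
\label{sec-conv}

We now prove Theorem \ref{thm2}. We keep the numerical conventions of Section \ref{prelim}, with the constants in the exponents now depending only on $d$ and $r$. Put $Q=T^{1/3}$ and $\theta=\lambda/T$, so that $|\theta|\leq1$. In any dimension let $\omega_1$ be a smooth function which equals $1$ on the cube $|x|_\infty\leq1$ and is supported in $|x|_\infty<2$. Put $\omega_2(x)=\omega_1(x/2)$.

We start with a precomputation. For each of the $O(Q^d)$ relevant points $x_0\in Q^{-1}\Z^d$, the function
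$$
U_{1,x_0}(x)=U_1(x_0+x/Q)\,\omega_1(x)
$$
has frequency $Q^2$. By Lemma \ref{num}(iii), its Fourier transform becomes available after $Q^{2d}T^{O(\kappa)}$ steps. We do the same for $U_2$ and $U_3$. The total time and storage are $T^{d+O(\kappa)}$.

Next apply a smooth partition of unity to \eqref{tri}, with pieces supported in cubes of side $2/Q$ centred at the points $P=(x_0,y_0,z_0)\in Q^{-1}\Z^{2d+r}$. There are $O(Q^{2d+r})$ pieces. For $X=(x,y,z)$ in a bounded set we have
$$
\lambda\Psi(P+X/Q)=\lambda\Psi(P)+\theta Q^2\,\nabla\Psi(P)\cdot X+\theta Q\,\mathfrak q(X)+R(X).
$$
Here $\mathfrak q$ is the quadratic part of the Taylor series at $P$, and $R$ has bounded derivatives of all orders. We combine $e(R)$ with $\mathcal A$ and the partition function. We expand the product in a Fourier series of period $4$ in each variable, and multiply the series by $\omega_1(x)\omega_1(y)\omega_1(z)$. All but $T^{O(\kappa)}$ terms are negligible in total, and the coefficients are computed by Lemma \ref{num}(ii). So each piece is an explicit combination of $T^{O(\kappa)}$ integrals
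\begin{align}
\label{piece}
\iiint U_{1,x_0}(x)U_{2,y_0}(y)U_{3,z_0}(z)\,e\bigl(\xi_1\cdot x+\xi_2\cdot y+\xi_3\cdot z+\theta Q\,\mathfrak q(x,y,z)\bigr)\,dx\,dy\,dz.
\end{align}

\begin{lemma}
\label{cube}
After the precomputation, the integral \eqref{piece} can be computed with negligible error in $Q^dT^{O(\kappa)}$ operations.
\end{lemma}

\begin{proof}
We may insert the factor $\omega_2(x)\omega_2(y)\omega_2(z)$. Its product with $e(\theta Q\mathfrak q)$ has frequency $Q$. So by Parseval's formula we make a negligible error on replacing $U_{1,x_0}(x)e(\xi_1\cdot x)$ by the function $V_1$ with Fourier transform
$$
\hat V_1(\xi)=\hat U_{1,x_0}(\xi-\xi_1)\,\omega_1\left(\frac{\xi}{QT^\kappa}\right).
$$
The right side is available, has frequency $1$, and is supported in $|\xi|\ll QT^\kappa$. By Lemma \ref{num}(iii), $V_1$ becomes available in $Q^dT^{O(\kappa)}$ operations. Put
$$
u_1(x)=\omega_2(x)V_1(x)\,e\bigl(\theta Q\,\mathfrak q(x,0,0)\bigr),
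$$
and define $u_2$ and $u_3$ in the same way. These functions are available, have bounded support and have frequency $QT^\kappa$. Our integral is now
$$
\iiint u_1(x)u_2(y)u_3(z)\,e\left(\theta Q\left(\tp xH_1y+\tp xH_2z+\tp yH_3z\right)\right)dx\,dy\,dz,
$$
with the $H_i$ evaluated at $P$. Let $D=\tp H_1^{-1}H_3$. The integral over $y$ gives
$$
\hat u_2\bigl(-\theta Q\,\tp H_1(x+Dz)\bigr).
$$

By \eqref{cond}, $D$ has rank $r$ and $\tp DH_2$ is symmetric. Let $D^+=(\tp DD)^{-1}\,\tp D$, and set
$$
S=H_2D^++\tp D^+\,\tp H_2-\tp D^+(\tp DH_2)D^+.
$$
Then $S$ is symmetric. Since $D^+D=1$ and $\tp H_2D=\tp DH_2$, we have $SD=H_2$. Both $D$ and $S$ are bounded uniformly in $P$. With $h(x)=\frac12\,\tp xSx$ we get
$$
\tp xH_2z=h(x+Dz)-h(x)-h(Dz).
$$
Let $\omega_3$ be a fixed cutoff which equals $1$ at all the points $x+Dz$ that occur, and put
\begin{gather*}
v_1(x)=u_1(x)\,e(-\theta Qh(x)),\qquad v_3(z)=u_3(z)\,e(-\theta Qh(Dz)),\\
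v_2(x)=\omega_3(x)\,\hat u_2(-\theta Q\,\tp H_1x)\,e(\theta Qh(x)).
\end{gather*}
The integral becomes
$$
\iint v_1(x)v_2(x+Dz)v_3(z)\,dx\,dz=\int_{\R^d}\hat v_1(-\xi)\,\hat v_2(\xi)\,\hat v_3(-\tp D\xi)\,d\xi.
$$

Each $v_i$ has bounded support and frequency $QT^\kappa$. Since $r\leq d$, four applications of Lemma \ref{num}(iii) make $\hat u_2$, $\hat v_1$, $\hat v_2$ and $\hat v_3$ available in $Q^dT^{O(\kappa)}$ operations. The last integrand has frequency $1$, and we may cut it off smoothly at $|\xi|\asymp QT^{2\kappa}$. Lemma \ref{num}(ii) now finishes the proof.
\end{proof}

Summing over the pieces, we compute $\mathcal J$ in
$$
T^{d+O(\kappa)}+Q^{2d+r}\,Q^d\,T^{O(\kappa)}\ll T^{d+\frac r3+O(\kappa)}
$$
steps. The pieces are handled one at a time, so the storage remains $T^{d+O(\kappa)}$. This proves Theorem \ref{thm2}.

We return to the $L$-function. By \eqref{global}, \eqref{local} and Lemmas \ref{part} and \ref{reduce}, the value $L(\frac12+it,\pi\times\pi')$ equals, up to a negligible error, $\mathcal G(s)/\Lambda$ times a sum of $O((\log T)^{n-1})$ integrals $\mathcal J$. Corollary \ref{U12} and Lemma \ref{U3} make all the functions $U_i$ available at a cost of $O(T^{d+O(\kappa)}+t^\varepsilon)$, because $n\leq d$ for $n\geq3$. By Lemma \ref{hess}, Theorem \ref{thm2} applies to each $\mathcal J$ once the $U_i$ are divided by a fixed power of $T$. Since $T=t^{1/(1-\kappa)}$ and $d+\frac r3=\theta_n$, Theorem \ref{mthm} follows on taking $\kappa$ small enough.

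\end{document}
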